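# Complete logics for indeterministic causal teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give sound and strongly complete axiomatizations of three counterfactual languages over all of Barbero's relational causal teams: the unnested language $\mathcal H$, the right-nested language $\mathcal H^+$, and the language $\mathcal{HO}$ with a learning operator. They cover both full and simplified signatures. This solves several problems left open by Barbero and replaces his two main calculi, which we show to be unsound. Our causal axioms have polynomial size and no semantic side conditions. We also prove that the number of interventions in an axiom must grow with the number of variables.

## 1. Previous work and new results

Halpern [7] axiomatized unnested counterfactuals for deterministic laws. Nesting and learning have been treated for acyclic deterministic laws [3, 4, 6]. Halpern and Peters [8] axiomatized generalized models that have no laws. Beckers [5] axiomatized total acyclic indeterministic models under a different semantics.

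To my knowledge, the strongest results stated for arbitrary indeterministic laws and teams are those of Barbero [1]:

- a calculus $\mathsf A$ for $\mathcal H$ over singleton models;
- a calculus $\mathsf B$ for $\mathcal H^+$ over all models.

Both require a *full* signature, which specifies the external variables. In $\mathsf B$, axiom J16 lists all possible systems of laws, and J17 is defined through the satisfaction relation. The following problems are left open in [1]:

1. Axiomatize $\mathcal H$ over all models.
2. Replace J17 by syntactic principles for nested counterfactuals.
3. Axiomatize $\mathcal{HO}$.
4. Find axiomatizations for *simplified* signatures, which do not specify the external variables, including one for the deterministic class.
5. Axiomatize the weakly recursive class.

We solve all five. Both $\mathsf A$ and $\mathsf B$ are unsound as stated (Example 1), so we also supply correct theorems for the cases they were meant to cover. No theorem of [1] is assumed.

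**Theorem A.** For each $\mathcal L\in\{\mathcal H,\mathcal H^+,\mathcal{HO}\}$ and each full or simplified signature, the calculus $\mathsf C(\mathcal L)$ of §3 is sound and strongly complete over all models. More generally, this holds for the class of models omitting any prescribed set of arrows.

A finite signature has finitely many models, so the form of the axioms matters. With $n$ variables, each instance of our six causal schemes has $O(n^3)$ modal operators and $O(n^4)$ occurrences of atoms, whatever the sizes of the ranges. No axiom of $\mathsf C(\mathcal L)$ enumerates graphs, laws or teams, or refers to satisfaction.

**Theorem B.** For all three languages and both kinds of signature, the extensions in §7 are sound and strongly complete for, respectively, the nonempty, singleton, weakly recursive, total, deterministic and strictly recursive models.

The general axiom for strict recursivity is long. In §8 we replace it by schemes of polynomial size in two principal cases.

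**Theorem C.** Every $\mathcal H^+$ formula is provably equivalent to one of modal depth at most two. Depth one does not suffice in general.

**Theorem D.** Take $2k+1$ binary internal variables, where $k\ge2$. Consider a calculus for $\mathcal H$ whose rules are modus ponens and necessitation, and whose axioms are the tautologies and a set $\Sigma$ of formulas true in all singleton models. If it proves every formula true in all models, then some member of $\Sigma$ contains interventions on at least $k$ different sets of variables.

Each non-tautological axiom of $\mathsf A$ has at most three modal operators. Thus $\mathsf A$ cannot be repaired by schemes of the same kind.

The main difficulty is that formulas do not determine the graph of a model. We show that a maximal failure of reversibility certifies the *absence* of certain arrows. The canonical model then contains every arrow whose absence is not certified.

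## 2. Semantics

Fix a finite nonempty set $V$ of variables with finite nonempty ranges. Let $\Omega$ be the set of *states*, that is, assignments to all of $V$. For $t\in\Omega$ and $X\subseteq V$, write $t_X$ and $t_{-X}$ for the restrictions of $t$ to $X$ and to $V\setminus X$. We identify a partial assignment with the conjunction of its atoms $Y=y$.

A **model** is a triple $M=(G,L,S)$, where:

- $G$ is a loopless directed graph on $V$, the parenthood graph;
- each *law* $L_Y$ is a subset of $\Omega$, and membership in it depends only on the values of $Y$ and its parents;
- the *team* $S$ is a subset of $\bigcap_Y L_Y$.

Let $D_G(X)$ be the set of descendants of $X$, including $X$. Call $X$ *closed* if $D_G(X)=X$. Following [1, 2], define the outcomes of interventions on $X$ by putting $t\in O_M(X)$ iff

- **(i)** $t\in L_Y$ for every $Y\notin X$, and
- **(ii)** $D_G(X)=V$, or $t$ agrees outside $D_G(X)$ with some member of $S$.

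Then $O_M(\emptyset)=S$, $O_M(V)=\Omega$, and $O_M(X)$ increases with $X$.

Let $G_A$ be $G$ without the arrows into $A$. Let $L^A$ be $L$ with the laws of the variables in $A$ replaced by $\Omega$. For $s\in O_M(A)$, put $M_{A,s}=(G_A,L^A,\{s\})$.

The connectives $\neg,\wedge$ are classical, and the other Boolean connectives are defined from them. The remaining clauses are these, where $\alpha$ is a partial assignment with domain $A$:

- $M\models Y=y$ iff $s(Y)=y$ for all $s\in S$.
- $M\models[\alpha]\varphi$ iff $M_{A,s}\models\varphi$ for all $s\in O_M(A)$ extending $\alpha$.
- $M\models\theta\supset\varphi$ iff $(G,L,S^\theta)\models\varphi$, where $S^\theta=\{s\in S:(G,L,\{s\})\models\theta\}$.

As in the proofs of [1], consequents of counterfactuals use the intervened laws, and learning selects a subteam. Write $\langle\alpha\rangle$ for $\neg[\alpha]\neg$, and write $\Box,\Diamond$ when $\alpha$ is empty.

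The language $\mathcal H^+$ is generated from atoms by $\neg,\wedge,[\alpha]$. Its fragment $\mathcal H$ forbids nested modal operators. The language $\mathcal{HO}$ adds $\supset$ to $\mathcal H$. In an antecedent $\theta$, negation may occur only inside the scope of a modal operator.

**Signatures.** If $Y\notin X$ has no parents, then (ii) implies $t\in L_Y$. By induction on formulas, *models differing only in the laws of parentless variables satisfy the same formulas*. We may therefore represent the external variables of [1] as parentless variables with law $\Omega$.

Fix a set of **banned** arrows, and let $\mathcal K$ be the class of models containing none of them. A full signature corresponds to banning all arrows into external variables. A simplified signature corresponds to banning nothing.

**Example 1.** Take binary variables $U,Y$, the graph $U\to Y$, all laws equal to $\Omega$, and $S=\{(0,0)\}$. This is the "two-coin Bob" model of [1]. It satisfies
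$$\langle U=0\rangle Y=1\ \wedge\ \langle Y=1\rangle U=0\ \wedge\ \neg\Diamond(U=0\wedge Y=1).$$
So the weak reversibility axioms I6 of $\mathsf A$ and J6 of $\mathsf B$ fail in a singleton model. The soundness proof in [1] uses the identity $N_X=N_{X\cup\{U\}}\cup N_{X\cup\{Y\}}$ for sets of nondescendants, which fails here for $X=\emptyset$.

**Example 2.** Take binary variables $U,Z,Y$, all laws equal to $\Omega$, and $S=\{(0,0,0)\}$. Let $M$ have the graph $U\to Z\to Y$, and let $M'$ have the additional arrow $U\to Y$. Then $O_M=O_{M'}$, so the models agree on $\mathcal H$. But only $M'$ satisfies
$$\langle Z=0\rangle\big(Y=0\wedge\langle U=0\rangle Y=1\big).$$
This proves the second assertion of Theorem C. It also refutes the claim in [1, §5] that $\mathcal H$ and $\mathcal H^+$ distinguish the same models.

## 3. The calculi

Define
$$p(X,t):=\langle t_X\rangle t,\qquad \ell_Y(t):=p(V\setminus\{Y\},t),\qquad \lambda(X,t):=\bigwedge_{Y\notin X}\ell_Y(t).$$
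Thus $p(X,t)$ says that $t\in O_M(X)$. From the definitions,
$$M\models\ell_Y(t)\iff\begin{cases}t\in L_Y&\text{if $Y$ has a parent,}\\ t(Y)=s(Y)\text{ for some }s\in S&\text{otherwise.}\end{cases}\tag{1}$$
In both cases, $M\models\ell_Y(t)$ implies $t\in L_Y$.

### Views and certificates

Each language has a finite set of **views**. A view $v$ comes with a set $A_v\subseteq V$ and a translation $\varphi\mapsto\varphi^v$. In the table, $A\subseteq V$ and $s\in\Omega$ are arbitrary.

| $v$ | language | $A_v$ | $\varphi^v$ | model $M_v$ |
|---|---|---|---|---|
| $o$ | all three | $\emptyset$ | $\varphi$ | $M$ |
| $(A,s)$ | $\mathcal H^+$ | $A$ | $\langle s_A\rangle(s\wedge\varphi)$ | $M_{A,s}$, if $s\in O_M(A)$ |
| $s$ | $\mathcal{HO}$ | $\emptyset$ | $\Diamond s\wedge(s\supset\varphi)$ | $(G,L,\{s\})$, if $s\in S$ |
| $e$ | $\mathcal{HO}$ | $\emptyset$ | $\Box\bot\supset\varphi$ | $(G,L,\emptyset)$ |

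In each case, $M\models\varphi^v$ iff $M_v$ exists and satisfies $\varphi$. For $\mathcal H$ the only view is $o$, so all superscripts can be ignored.

Put
$$\mathrm{cut}_v(X,t):=\lambda(X\cup A_v,t)\wedge\Big(\neg p(X,t)\wedge\bigwedge_{Z\notin X}p(X\cup\{Z\},t)\Big)^v.$$
This says that $t$ obeys the relevant laws, yet $X$ is a maximal set on which intervention cannot produce $t$.

For distinct $U,Y$, a **certificate against the arrow $U\to Y$** is either of the following:

- $\top$, if the arrow is banned;
- any formula $\mathrm{cut}_v(X,t)$ with $U\in X$ and $Y\notin X\cup A_v$.

### Axioms and rules

All schemes and rules are restricted to formulas and views of $\mathcal L$.

**Basic axioms.**

- **B1.** Tautologies, and $[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi)$.
- **B2.** $[\alpha]\alpha$; $\ [\alpha]\bigvee_yY=y$; $\ [\alpha]\neg(Y=y\wedge Y=y')$ for $y\ne y'$.
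- **B3.** $Y=y\leftrightarrow\Box Y=y$.

**Causal axioms.**

- **C1** (full intervention). $\top^v\to p(V,t)^v$.
- **C2** (composition). $p(X,t)^v\to p(X',t)^v$, for $X\subseteq X'$.
- **C3** (lawfulness). $p(X,t)^v\to\lambda(X\cup A_v,t)$.
- **C4** (anchored reversibility). $\lambda(X\cup A_v,t)\wedge(\Diamond t_{-X})^v\to p(X,t)^v$.
- **C5** (irrelevance). $c_{UY}\wedge\ell_Y(t)\to\ell_Y(t')$, where $t,t'$ differ only at $U$.
- **C6** (inertia). For $X\ne V$,
$$\Big(\bigwedge_{U\in X,\ Y\notin X\cup A_v}c_{UY}\Big)\wedge p(X,t)^v\to(\Diamond t_{-X})^v.$$

Here each $c_{UY}$ is any certificate against $U\to Y$. Different certificates may use different sets, states and views.

**Nesting axioms, for $\mathcal H^+$ only.** Let $\alpha;\beta$ be the union of $\alpha$ and $\beta$, with $\beta$ taking precedence on common variables.

- **N1.** $\langle\alpha\rangle(t\wedge\varphi)\to[\alpha](t\to\varphi)$.
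- **N2.** $\langle\alpha\rangle\langle\beta\rangle\varphi\to\langle\alpha;\beta\rangle\varphi$.
- **N3.** $[\alpha]\Diamond\top$.

**Learning axioms, for $\mathcal{HO}$ only.**

- **L1.** The three equivalences
$$(\theta\supset\neg\varphi)\leftrightarrow\neg(\theta\supset\varphi),$$
$$(\theta\supset(\varphi\wedge\psi))\leftrightarrow((\theta\supset\varphi)\wedge(\theta\supset\psi)),$$
$$(\theta\supset(\theta'\supset\varphi))\leftrightarrow((\theta\wedge\theta')\supset\varphi).$$
- **L2.** $[\alpha]\big((\theta\supset Y=y)\leftrightarrow(\theta\to Y=y)\big)$, for modal-free $\theta$.
- **L3.** $(\theta\supset\Diamond\eta)\leftrightarrow\Diamond(\theta\wedge\eta)$, for modal-free $\theta,\eta$; and $\Box\bot\supset\Box\bot$.
- **L4.** $(\theta\supset p(X,t))\leftrightarrow\big(p(X,t)^e\vee\bigvee_{s\in\Omega}(\theta^s\wedge p(X,t)^s)\big)$.

The rules are modus ponens and necessitation: from a theorem $\varphi$, infer $[\alpha]\varphi$ and, in $\mathcal{HO}$, also $\theta\supset\varphi$. Write $\Gamma\vdash\varphi$ if $\bigwedge\Gamma_0\to\varphi$ is a theorem for some finite $\Gamma_0\subseteq\Gamma$.

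B1–B3, C1, C2 and the use of $\ell_Y$ to read off laws are adapted from [1, 7], and L1 appears in [1]. N1 is the familiar axiom for nominals in hybrid logic. N2 is one direction of the deterministic law for merging interventions [3, 6]. The main new ingredients are the certificates and C4–C6.

## 4. Soundness

**Lemma 1.** If a certificate against $U\to Y$ is true in $M\in\mathcal K$, then $U\to Y$ is not an arrow of $M$.

*Proof.* This is clear for banned arrows. Suppose $M\models\mathrm{cut}_v(X,t)$, with $U\in X$ and $Y\notin X\cup A_v$. By (1), $t$ satisfies (i) for $X$ in $M_v$. It also satisfies (ii) for $X\cup\{Y\}$ in $M_v$.

If $U\to Y$ were an arrow of $G$, it would be an arrow of $G_{A_v}$. Then $X$ and $X\cup\{Y\}$ would have the same descendants in $M_v$. This gives $M_v\models p(X,t)$, a contradiction. ∎

The class $\mathcal K$ is closed under passing to subteams and to the models $M_{A,s}$. So the rules preserve validity. B1–B3, C1, C2, N1, N3, L1 and L3 follow directly from the semantics. We check the other axioms.

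**C3.** Let $t\in O_{M_v}(X)$ and $Y\notin X\cup A_v$. Then $t\in L_Y$, which suffices if $Y$ has a parent. If $Y$ is parentless, (ii) shows that $t(Y)$ occurs as a value of $Y$ in the team of $M_v$. That team is contained in $O_M(A_v)$, so by (ii) again the value occurs in $S$. Apply (1).

**C4.** The two premises give (i) and (ii), respectively.

**C5.** By Lemma 1, $U$ is not a parent of $Y$. Apply (1).

**C6.** By Lemma 1, $X$ is closed in $G_{A_v}$. Apply (ii).

**N2.** Let $\alpha,\beta$ have domains $A,X$. Suppose $s\in O_M(A)$ extends $\alpha$ and $t\in O_{M_{A,s}}(X)$ extends $\beta$. Then $t$ obeys the laws outside $A\cup X$ and agrees with $s$ outside $D_{G_A}(X)$. The latter set is contained in $D_G(X)$ and is disjoint from $A\setminus X$. Hence $t$ extends $\alpha;\beta$ and lies in $O_M(A\cup X)$. Finally, $(M_{A,s})_{X,t}=M_{A\cup X,t}$.

**L2.** Learning $\theta$ leaves a singleton team unchanged if it satisfies $\theta$. Otherwise it produces the empty team, which satisfies every atom.

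**L4.** By (ii), the outcomes for any team are those for the empty team together with those for its singleton subteams. Apply this to $S^\theta$.

Thus $\mathsf C(\mathcal L)$ is sound over $\mathcal K$.

## 5. Normal forms

Call the formulas $\top^v$ and $p(X,t)^v$ **basic**. A formula is **reducible** if it is provably equivalent to a Boolean combination of basic formulas.

By B1, B2 and necessitation, $\langle\alpha\rangle t$ is refutable unless $t$ extends $\alpha$. The same axioms give
$$\vdash\langle\alpha\rangle\varphi\leftrightarrow\bigvee_{t\supseteq\alpha}\langle\alpha\rangle(t\wedge\varphi).\tag{2}$$
If $\eta$ is a Boolean combination of atoms, they prove $[\alpha](t\to\eta)$ or $[\alpha](t\to\neg\eta)$, according to the value of $\eta$ at $t$. So, for $\alpha$ with domain $A$,
$$\vdash\langle\alpha\rangle\eta\leftrightarrow\bigvee_{t\supseteq\alpha,\ t\models\eta}p(A,t).\tag{3}$$

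Every translation $\varphi\mapsto\varphi^v$ preserves provable implications. Moreover,
$$\vdash(\neg\varphi)^v\leftrightarrow(\top^v\wedge\neg(\varphi^v)),\qquad\vdash(\varphi\wedge\psi)^v\leftrightarrow(\varphi^v\wedge\psi^v).\tag{4}$$
These facts follow from B1, N1 and necessitation for the views $(A,s)$, and from L1 and necessitation for the views $s$ and $e$.

**Lemma 2.** Every formula of $\mathcal L$ is reducible.

*Proof.* In all three calculi, B3 and (3) reduce the formulas of $\mathcal H$.

**The language $\mathcal H^+$.** By (2), $\langle\alpha\rangle\varphi$ is equivalent to a disjunction of formulas $\varphi^{(A,s)}$. So it suffices to reduce $\varphi^v$ for all $v=(A,s)$, by induction on $\varphi$. Atoms are covered by (3), and Boolean connectives by (4).

For the modal step, let $\beta$ have domain $X$, and put $\alpha=s_A$. We claim that
$$\vdash(\langle\beta\rangle\varphi)^v\leftrightarrow\bigvee_{t\supseteq\alpha;\beta}\big(p(X,t)^v\wedge\varphi^{(A\cup X,t)}\big).\tag{5}$$

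By (2), the left side is equivalent to the disjunction of the formulas $(\langle\beta\rangle(t\wedge\varphi))^v$ for $t\supseteq\beta$. Each implies $p(X,t)^v$ and, by N2, $\langle\alpha;\beta\rangle(t\wedge\varphi)$. The last formula is refutable unless $t\supseteq\alpha;\beta$, in which case it is $\varphi^{(A\cup X,t)}$.

Conversely, let $t\supseteq\alpha;\beta$. By N1, $\varphi^{(A\cup X,t)}$ implies $[\alpha;\beta](t\to\varphi)$. By the contrapositive of N2, this implies $[\alpha][\beta](t\to\varphi)$. Together with $p(X,t)^v$, this yields the left side. So (5) holds, and the induction hypothesis reduces its right side.

**The language $\mathcal{HO}$.** First, for every modal-free $\eta$ there is a Boolean combination of atoms $\eta'$ with $\vdash[\alpha](\eta\leftrightarrow\eta')$. To see this, use induction on length, counting $\supset$ twice. Apply L1 under $[\alpha]$ when a consequent is compound, and L2 when it is atomic. Hence every formula $[\alpha]\eta$ is reducible.

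Call an antecedent $\theta$ *good* if $\theta^s$ is reducible for every state $s$. By (4), conjunctions of good antecedents are good. Each state, and also $\Box\bot$, is provably equivalent to some $\neg\Diamond\eta$ in $\mathcal H$. By L1 and L3, these antecedents are therefore good.

*Claim: if $\theta$ is good and $\chi$ is reducible, then $\theta\supset\chi$ is reducible.* Indeed, $\chi$ is equivalent to a Boolean combination of formulas $p(X,t)$ and $\theta'\supset p(X,t)$, where $\theta'$ is a state or $\Box\bot$. By necessitation and L1, $\theta\supset\chi$ is equivalent to a Boolean combination of formulas $\theta''\supset p(X,t)$ with $\theta''$ good. These are reducible by L4.

Applying the claim with a state as antecedent shows that every reducible antecedent is good. The claim then completes a structural induction on formulas. ∎

The basic formulas of $\mathcal H^+$ have modal depth at most two. With Example 2, this proves **Theorem C**.

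## 6. Completeness

By Lindenbaum's lemma, it suffices to find a model in $\mathcal K$ for each maximal consistent set $\Gamma$.

Call a view $v$ *live* if $\top^v\in\Gamma$. If $v$ is not live, no formula $\varphi^v$ belongs to $\Gamma$. If $v$ is live, then $\Gamma_v=\{\varphi:\varphi^v\in\Gamma\}$ contains all theorems and, by (4), is maximal consistent. For live $v$, put
$$E_v(X)=\{t:p(X,t)\in\Gamma_v\},\qquad S_v=E_v(\emptyset).$$
By (3),
$$\Diamond t_{-X}\in\Gamma_v\iff t\text{ agrees outside $X$ with a member of }S_v.\tag{6}$$

The teams $S_v$ are the expected ones.

- For $v=(A,s)$, the set $\Gamma_v$ contains $s$, hence $\Box s$ by B3. It contains $\Diamond\top$ by N3. So $S_v=\{s\}$ by (3).
- For $v=s$, L3 and (3) give $S_v=\{s\}$.
- For $v=e$, L3 gives $S_v=\emptyset$.

**Step 1: the canonical model.** For distinct $U,Y$, put the arrow $U\to Y$ in $G$ iff $\Gamma$ contains no certificate against it. In particular, $G$ has no banned arrows. Put
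$$L_Y=\{t:\ell_Y(t)\in\Gamma\}.$$
Changing one non-parent at a time and using C5, we see that $L_Y$ depends only on $Y$ and its parents. By C3,
$$N^v=(G_{A_v},L^{A_v},S_v)$$
is a model for every live $v$. The **canonical model** is $M=N^o\in\mathcal K$.

**Step 2: $E_v(X)\subseteq O_{N^v}(X)$.** Let $t\in E_v(X)$. Axiom C3 gives (i).

Put $D=D_{G_{A_v}}(X)$. If $D=V$, then (ii) holds. Otherwise, note that $t\in E_v(D)$ by C2. No arrow of $G$ goes from $D$ to $V\setminus(D\cup A_v)$, so $\Gamma$ contains a certificate against each such arrow. Now C6 for $D$, together with (6), gives (ii).

**Step 3: $O_{N^v}(X)\subseteq E_v(X)$.** Suppose $t\in O_{N^v}(X)\setminus E_v(X)$. Since $O_{N^v}$ is monotone, we may enlarge $X$ until it is maximal with $t\notin E_v(X)$. By C1, $X\ne V$.

Condition (i) and the definition of $L$ give $\lambda(X\cup A_v,t)\in\Gamma$. With the maximality of $X$, this gives $\mathrm{cut}_v(X,t)\in\Gamma$. That formula is a certificate against every arrow from $X$ to $V\setminus(X\cup A_v)$. Hence $X$ is closed in $G_{A_v}$.

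By (ii), $t$ therefore agrees outside $X$ with a member of $S_v$. Now (6) and C4 give $t\in E_v(X)$, a contradiction.

**Step 4: truth.** Steps 2 and 3 give $O_M=E_o$. It follows that $M_v$ exists exactly when $v$ is live. In that case $M_v=N^v$, by our computation of $S_v$.

Applying Steps 2 and 3 to all live views shows that a basic formula is true in $M$ iff it belongs to $\Gamma$. By Lemma 2 and soundness, the same holds for every formula. This proves **Theorem A**. ∎

## 7. Subclasses: proof of Theorem B

Adding a set $\Sigma$ *as premises* means using the consequence relation $\Gamma\cup\Sigma\vdash\varphi$. Necessitation is not applied to $\Sigma$. If $\Sigma$ defines a subclass of $\mathcal K$, then Theorem A immediately gives soundness and strong completeness for that subclass.

**Nonempty and singleton models.** The premise $\Diamond\top$ defines the nonempty models. Adding $\bigvee_yY=y$ for each $Y$ defines the singleton models.

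**Weakly recursive models.** Call $U\ne Y$ an *essential* (non-dummy) argument of $Y$ if changing only $U$ can change membership in $L_Y$. A model is weakly recursive if the graph of essential arguments is acyclic.

A **dependence formula** for $(U,Y)$ is a formula $\ell_Y(t)\wedge\neg\ell_Y(t')$, where $t,t'$ differ only at $U$. By (1), $U$ is essential for $Y$ iff some such formula is true. So the class is defined by the premises
$$\neg(\delta_1\wedge\dots\wedge\delta_m),\tag{7}$$
where $Z_1,\dots,Z_m$ are distinct, $m\ge2$, and $\delta_j$ is a dependence formula for $(Z_j,Z_{j+1})$, with indices modulo $m$.

**Total models.** A law $L_Y$ is *total* if every assignment to $V\setminus\{Y\}$ has an extension in $L_Y$. Up to the laws of parentless variables, the total models are those in which every variable with a parent has a total law. This class is closed under subteams and under $M\mapsto M_{A,s}$.

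Admit each formula $[t_{-\{Y\}}]\bot$ as an additional certificate against every arrow into $Y$. By (1), Lemma 1 still holds on this class, so the calculus is sound. The completeness proof is unchanged. If a canonical law $L_Y$ is not total, then (3) puts one of the new certificates in $\Gamma$, so $Y$ is parentless. Thus the canonical model is in the class.

**Deterministic models.** A law $L_Y$ is *deterministic* if every assignment to $V\setminus\{Y\}$ has at most one extension in it. A model is deterministic if the laws of its internal variables are. Consider the formulas
$$\ell_Y(t)\wedge\ell_Y(t'),\qquad\text{where $t,t'$ differ exactly at $Y$}.\tag{8}$$

For a full signature, add their negations as premises for every internal $Y$. These are sound by (1), and they make the canonical internal laws deterministic.

For a simplified signature, every parentless variable may be declared external. So the relevant class consists of the models in which every variable with a parent has a deterministic law. Admit the formulas (8) as additional certificates against every arrow into $Y$. The argument for total models applies: these certificates are correct by (1), and any variable with an indeterministic canonical law is parentless.

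**Strictly recursive models.** These are the models with $G$ acyclic. For a linear order $<$ on $V$, additionally ban the arrows $U\to Y$ with $Y<U$. Let $\Theta_<$ be the conjunction of the finitely many resulting instances of C5 and C6. Add the premise $\bigvee_<\Theta_<$ to the original calculus.

This premise is sound, since an acyclic graph respects some linear order. Conversely, a maximal consistent set containing it contains some $\Theta_<$. Section 6 uses C5 and C6 only as members of $\Gamma$. We can therefore run the construction with the enlarged ban, obtaining an acyclic model of $\Gamma$. ∎

## 8. Short axioms for acyclicity

### Unnested counterfactuals

Let **Rec** be the scheme
$$\Big(\bigwedge_{U\in X,\ Y\notin X}c_{UY}\Big)\to\bigvee_{U\in C}\sigma_U\qquad(\emptyset\ne C\subseteq X\subseteq V).$$
The $c_{UY}$ are certificates. Each $\sigma_U$ is chosen independently from the following formulas:

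- the negation of a dependence formula for $(U,Y)$, with $Y\in C\setminus\{U\}$;
- $p(\{U\},t)\to\Diamond t_{(V\setminus X)\cup(C\setminus\{U\})}$, for any state $t$.

**Proposition 3.** For a full or simplified signature, $\mathsf C(\mathcal H)$ with the premises $\Diamond\top$, all formulas $\langle t_{-\{Y\}}\rangle\top$, and Rec is sound and strongly complete for the nonempty total strictly recursive models.

*Proof.* The first two kinds of premise are sound by nonemptiness and (1). If the antecedent of Rec holds, then $X$ is closed. Let $U$ be the last element of $C$ in a topological order. Then $D_G(\{U\})\subseteq X$ and $D_G(\{U\})\cap C=\{U\}$, so every choice of $\sigma_U$ is true.

For completeness, let $M=(G,L,S)$ be the canonical model of a maximal consistent set containing the premises. Its team is nonempty and all its laws are total.

If $X$ is closed and $\emptyset\ne C\subseteq X$, then some $U\in C$ makes *every* choice of $\sigma_U$ true. Otherwise, choosing a false $\sigma_U$ for each $U$ would falsify an instance of Rec. Taking $X=V$ shows that the graph of essential arguments is acyclic. For each strongly connected component $C$ of $G$, choose such a variable $U_C$ for $X=D_G(C)$.

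Order $V$ by listing the components in topological order. Within each component $C$, use a topological order of the essential arguments with $U_C$ last. Let $G'$ contain $U\to Y$ iff $U<Y$ and $Y\in D_G(\{U\})$. This graph is acyclic, contains all essential arrows, and gives no parent to a parentless variable. So $M'=(G',L,S)$ is a model of the required kind.

It suffices to show $O_{M'}=O_M$. Fix $X$, and put $D=D_G(X)$ and $D'=D_{G'}(X)$. Since $D'\subseteq D$, we have $O_{M'}(X)\subseteq O_M(X)$. For the converse, let $t\in O_M(X)$, and choose $s\in S$ agreeing with $t$ outside $D$.

Call a component $C\subseteq D$ *initial* if no arrow enters it from $D\setminus C$. Every other component in $D$ is reachable from an element of $X$ in an earlier component, and so lies in $D'$. An initial component $C$ meets $X$, so $U_C\in D'$. Thus $D\setminus D'$ is the union of the sets
$$B_C=C\setminus D'\subseteq C\setminus\{U_C\}\qquad(C\text{ initial}).$$

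We treat the initial components one at a time. Define a state $r$ to equal $s$ outside $D_G(C)$ and $t$ on $B_C$. Fill in its other values in increasing order, using totality to satisfy their laws.

The laws outside $D_G(C)$ hold at $r$ because they hold at $s$. An essential argument of a variable in $B_C$ lies outside $D'$, and lies either in $C$ or outside $D$. So $r$ and $t$ agree on it. As $B_C\cap X=\emptyset$, the laws of $B_C$ hold at $t$, and hence at $r$. Therefore $r\in O_M(\{U_C\})$.

By the choice of $U_C$, some $s'\in S$ agrees with $r$ on $(V\setminus D_G(C))\cup B_C$. Replace $s$ by $s'$. This gains agreement with $t$ on $B_C$. It changes nothing on $V\setminus D$ or on the other initial components, since these are disjoint from $D_G(C)$.

At the end, $s$ agrees with $t$ outside $D'$. Hence $t\in O_{M'}(X)$. ∎

### Nested counterfactuals

For distinct $U,Z$, an **influence formula** for $(U,Z)$ is a dependence formula for $(U,Z)$, or a formula
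$$p(\{U\},t)^{(A,s)}\wedge\neg\big(p(\{U\},t)^{(A\cup\{Z\},s)}\big).\tag{9}$$
Formula (9) says that holding $Z$ fixed blocks an outcome of intervening on $U$. Let **Rec⁺** be scheme (7) with influence formulas in place of dependence formulas.

**Proposition 4.** $\mathsf C(\mathcal H^+)$ with the premises $\Diamond\top$ and Rec⁺ is sound and strongly complete for the nonempty strictly recursive models. Totality is not required.

*Proof.* Suppose $Z\notin D_G(\{U\})$ and $M_{A,s}$ exists. Then $M_{A\cup\{Z\},s}$ exists, its laws are no stronger, and $U$ has the same descendants in both models. So (9) is false. Thus any true influence formula for $(U,Z)$ gives a path from $U$ to $Z$, and Rec⁺ is sound.

For completeness, let $M=(G,L,S)$ be a canonical model satisfying the premises. Let $G'$ consist of the arrows of $G$ that have a true influence formula. It is acyclic and contains all essential arrows, so $M'=(G',L,S)$ is a strictly recursive model.

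We claim that, whenever $s\in O_M(A)$, the models $(G_A,L^A,\{s\})$ and $(G'_A,L^A,\{s\})$ have the same outcomes. Since $S\ne\emptyset$, taking $A=\emptyset$ and unions over $s\in S$ then gives $O_M=O_{M'}$. So $M$ and $M'$ agree on all basic formulas, and Lemma 2 finishes the proof.

Every outcome for $G'_A$ is an outcome for $G_A$. Suppose $t$ is an outcome of intervening on $X$ for $G_A$ only. In a topological order of $G'$, let $Y$ be the first variable outside $D_{G'_A}(X)$ with $t(Y)\ne s(Y)$. Then $Y\in D_{G_A}(X)\setminus X$, so $Y\notin A$.

The $G'$-parents of $Y$ precede it and lie outside $D_{G'_A}(X)$. So $s$ and $t$ agree on them. Let $r$ be $s$ with the value of $Y$ changed to $t(Y)$. Then $r\in L_Y$.

Take a shortest path $Z_0\to\dots\to Z_m=Y$ from $X$ in $G_A$. Let $Z_i\to Z_{i+1}$ be its last arrow not in $G'$. Put $B=V\setminus\{Z_{i+1},\dots,Z_m\}$. Then $B\supseteq A$, so $M_{B,s}$ exists.

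For $i<j<m$, there is a $G'$-path from $Z_j$ to $Y$. By acyclicity, $Y$ is not a $G'$-parent of $Z_j$, so $r\in L_{Z_j}$. Hence $M\models p(\{Z_i\},r)^{(B,s)}$.

Because the path is shortest, $Z_i$ has no children in $G_{B\cup\{Z_{i+1}\}}$. Since $r(Y)\ne s(Y)$, the formula $p(\{Z_i\},r)^{(B\cup\{Z_{i+1}\},s)}$ is false in $M$. We have found a true influence formula for $(Z_i,Z_{i+1})$, contrary to the choice of that arrow. ∎

## 9. The lower bound: proof of Theorem D

Name the variables $Y,U_1,\dots,U_k,Z_1,\dots,Z_k$, and put $W=\{U_1,\dots,U_k\}$. For $1\le i\le k$, define a singleton model $M_i$ as follows.

- Its arrows are $Y\to U_j$ for all $j$, $\ U_j\to Z_l$ for all $j\ne l$, and the one extra arrow $U_i\to Y$.
- The law of $U_j$ is $\{t:t(Y)=t(U_j)=0\}$. All other laws are $\Omega$.
- Its team consists of the all-zero state.

Call $A\subseteq V$ *$i$-special* if $A\cap W=\{U_i\}$. A set is $i$-special for at most one $i$.

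*For fixed $A$, the set $O_{M_i}(A)$ is the same for all $i$ such that $A$ is not $i$-special.* The models have the same laws, so only (ii) needs checking. There are three cases.

1. If $Y\in A$ or $W\subseteq A$, every variable is a descendant of $A$ in every $M_i$.
2. Otherwise, suppose $|A\cap W|\ge2$. Every $Z_l$ is a descendant of $A$. Since some $U_j$ lies outside $A$, condition (i) forces $Y$ and all variables of $W\setminus A$ to be zero. So (i) implies (ii) in every $M_i$.
3. In the remaining case, $Y\notin A$ and $|A\cap W|\le1$. If $A$ is not $i$-special, then $U_i\notin A$, and the extra arrow cannot be reached from $A$. So the descendants of $A$ do not depend on $i$.

Call the common set $E(A)$. Define a Boolean valuation $\nu$ on $\mathcal H$ as follows. Atoms take their values at the all-zero state. For $\alpha$ with domain $A$, the formula $[\alpha]\eta$ is true iff every $t\in E(A)$ extending $\alpha$ satisfies $\eta$.

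If a formula intervenes on fewer than $k$ different sets, then for some $i$ none of these sets is $i$-special. The formula then has the same value under $\nu$ as in $M_i$.

Suppose every member of $\Sigma$ intervenes on fewer than $k$ sets. Then $\nu$ satisfies all the axioms. The rules preserve validity over singleton models, and a conclusion of necessitation has just one modal operator. So $\nu$ also satisfies every such conclusion. Modus ponens preserves truth under $\nu$. Hence $\nu$ satisfies every theorem.

However, *no model $M=(G,L,S)$ has $O_M=E$.* Suppose one does. Its team $E(\emptyset)$ consists of the all-zero state. The state in which only $Y$ equals $1$ lies in $E(W)$, so $Y$ is a descendant of some $U_i$.

Let $z$ be the state in which only $Z_i$ equals $1$. It lies in both $E(\{Y\})$ and $E(\{Z_i\})$. Therefore $z$ obeys every law of $M$, and $Z_i$ is a descendant of $Y$, hence of $U_i$. It follows that $z\in O_M(\{U_i\})$.

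But for $j\ne i$ we have $E(\{U_i\})=O_{M_j}(\{U_i\})$, and $Z_i$ is not a descendant of $U_i$ in $M_j$. So $z\notin E(\{U_i\})$, a contradiction.

Let $\chi$ be the conjunction of all formulas $p(A,t)$ and $\neg p(A,t)$ that are true under $\nu$. Then $\neg\chi$ is true in every model. It is false under $\nu$, so it is not a theorem. This proves **Theorem D**. ∎

Thus, for $n$ binary internal variables, the number of modal operators needed in the largest non-tautological axiom for $\mathcal H$ is unbounded, with a linear lower bound for odd $n$ and a cubic upper bound. Its exact order remains open. We have also not treated the class that [1] calls *recursive*, defined by acyclicity of direct causation.

## References

1. F. Barbero, *Axiomatizations of causal reasoning under indeterministic causal laws*, arXiv:2312.07223.
2. F. Barbero and P. Galliani, *Embedding causal team languages into predicate logic*, Annals of Pure and Applied Logic 173 (2022).
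3. F. Barbero and G. Sandu, *Team semantics for interventionist counterfactuals: observations vs. interventions*, Journal of Philosophical Logic 50 (2021).
4. F. Barbero and F. Yang, *Characterizing counterfactuals and dependencies over (generalized) causal teams*, Notre Dame Journal of Formal Logic 63 (2022), 301–341.
5. S. Beckers, *Nondeterministic causal models*, arXiv:2405.14001.
6. R. Briggs, *Interventionist counterfactuals*, Philosophical Studies 160 (2012).
7. J. Y. Halpern, *Axiomatizing causal reasoning*, Journal of Artificial Intelligence Research 12 (2000), 317–337.
8. J. Y. Halpern and S. Peters, *Reasoning about causal models with infinitely many variables*, Proceedings of AAAI 2022.
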